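\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{The growth of entire functions with integral derivatives
 on a geometric progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Gel'fond's problem asks how slowly a transcendental entire function can
 grow if its derivatives of order less than $s$ are integers at
 $1,q,q^2,\ldots$.
 We prove that the critical growth is $\exp(s(\log r)^2/(4\log|q|))$,
 for every $s$, provided that these derivatives are rational at
 $q^{-1},q^{-2},\ldots$.
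 Without this proviso, we show that there are at most countably many
 exceptions.
 An irrationality theorem for solutions of $q$-difference equations follows.
\end{abstract}

\section{Introduction}
Let $q$ be an integer with $|q|\ge 2$.
For an entire function $f$ with maximum modulus $M(f,r)$, put
\begin{displaymath}
 \lambda(f)=\log|q|\cdot\limsup_{r\to\infty}\frac{\log M(f,r)}{(\log r)^2}.
\end{displaymath}
Gel'fond \cite{G1} proved that $f$ is a polynomial if $f(q^n)\in\Z$ for all
$n\ge 0$ and $\lambda(f)<1/4$, and that the constant $1/4$ is best possible.
This is the multiplicative analogue of P\'olya's theorem on the function
$2^z$ \cite{P}.
\par
The best constant under the stronger condition
\begin{equation}
 f^{(i)}(q^n)\in\Z \qquad (0\le i<s,\ n\ge 0) \label{eq-int}
\end{equation}
has been harder to find.
This question was studied by Gel'fond \cite{G2} and by Bundschuh and
Shiokawa \cite{BS}; see also \cite{Be1}.
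There are transcendental functions satisfying (\ref{eq-int}) with
$\lambda(f)\le s/4$ (see \cite{BZ}).
To our knowledge, all published lower bounds for $s\ge 2$ are smaller
than $s/4$.
The classical method treats the coefficients of the Newton series of $f$
one at a time, and it loses because multiple nodes bring powers of
$\operatorname{lcm}(q-1,\ldots,q^n-1)$ into their denominators.
\par
We determine the constant, for every $s$, among the functions
which also satisfy
\begin{equation}
 f^{(i)}(q^n)\in\Q \qquad (0\le i<s,\ n<0). \label{eq-rat}
\end{equation}
No bound on the denominators in (\ref{eq-rat}) is assumed.
The main result reads as follows: every transcendental entire function $f$
satisfying (\ref{eq-int}) and (\ref{eq-rat}) has
\begin{displaymath}
 \lambda(f)\ge \frac{s}{4},
\end{displaymath}
and equality holds for uncountably many such $f$.
(Theorem \ref{th-main} has an error term, and it covers several
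progressions at once as well as imaginary quadratic fields.)
We have not been able to remove the assumption (\ref{eq-rat}),
so the problem in its original form is not completely settled here.
Under (\ref{eq-int}) alone, we prove that the transcendental functions with
$\lambda(f)<s/4$ form an at most countable set.
Each of them satisfies a linear $q$-difference equation, and every such
equation has a singular point among $q^{-1},q^{-2},\ldots$.
\par
The proof estimates determinants of Newton coefficients, in which
no least common multiple appears.
A first determinant shows that $f$ satisfies a $q$-difference equation.
This equation bounds the denominators in (\ref{eq-rat}), and a second
determinant, made from polynomials and the functions $z^kf(q^{-j}z)$,
then gives a contradiction.
The plan of first deriving a linear recurrence is familiar from the work
of Perelli and Zannier \cite{PZ}.
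Interpolation determinants are due to Laurent \cite{L}, and B\'ezivin
\cite{Be2} used determinants to prove the irrationality of $q$-series.
In Section \ref{sec-appl}, we apply the second determinant to entire
solutions of $q$-difference equations of any order
(Proposition \ref{prop-irr}).

\section{Remainders and Newton coefficients}
We begin by fixing the notation and proving two estimates for Newton
interpolation.
\par
Let $K$ be $\Q$ or an imaginary quadratic field, and let $\OO$ be its ring
of integers.
Every non-zero element of $\OO$ has absolute value at least $1$.
Fix $q\in\OO$ with $Q:=|q|>1$ and a monic polynomial $A\in\OO[z]$ of degree
$s\ge 1$.
We assume that $A(z)$ and $A(q^nz)$ are coprime for every $n\ge 1$;
in particular $A(0)\ne 0$.
\par
Let $E=\C[z]/(A)$.
We use the basis $1,z,\ldots,z^{s-1}$ of $E$ and write $\|u\|$ for the
largest absolute value of a coordinate of $u$.
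The elements with coordinates in $\OO$ and in $K$ form subrings $E_\OO$ and
$E_K$.
The determinant of multiplication by $u$ on $E$ is denoted by $\det u$.
\begin{definition}
 For an entire function $g$ and $n\in\Z$, let $\rho_n(g)\in E$ be the
 remainder of $g(q^nz)$ on division by $A(z)$.
 We call $g$ \emph{integral} if there is a positive integer $b$ such that
 \begin{displaymath}
  b^{n+1}\rho_n(g)\in E_\OO \qquad (n\ge 0).
 \end{displaymath}
 We call $g$ \emph{$K$-valued} if $\rho_n(g)\in E_K$ for all $n\in\Z$.
\end{definition}
For example, if $A=(z-1)^s$, then
\begin{displaymath}
 \rho_n(g)=\sum_{i=0}^{s-1}\frac{q^{ni}g^{(i)}(q^n)}{i!}(z-1)^i.
\end{displaymath}
Hence (\ref{eq-int}) implies that $f$ is integral, and (\ref{eq-int}) and
(\ref{eq-rat}) together imply that $f$ is $\Q$-valued.
Conversely, (\ref{eq-int}) holds if $\rho_n(f)\in q^{sn}E_\Z$ for all
$n\ge 0$.
The choice $A=\prod_l(z-\alpha_l)^{s_l}$ corresponds to $s_l$ conditions
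at each point $\alpha_lq^n$.
\par
For real $t$ we put
\begin{displaymath}
 m(g,t)=\log_Q M(g,Q^t).
\end{displaymath}
Let $\G$ be the vector space of entire functions $g$ with
$m(g,t)\le st^2/4+O(t)$ as $t\to\infty$.
It is stable under multiplication by $z$, under the operator
$\sigma\colon g(z)\mapsto g(qz)$, and under $\sigma^{-1}$.
\begin{definition}
 For $n\ge 0$, let $N_n(z)=\prod_{i=0}^{n-1}A(q^{-i}z)$, and let $I_ng$ be
 the polynomial of degree less than $sn$ for which $(g-I_ng)/N_n$ is entire.
 The $n$-th \emph{Newton coefficient} of $g$ is
 \begin{displaymath}
  c_n(g)=\rho_n(g-I_ng)\in E.
 \end{displaymath}
\end{definition}
The polynomials $I_ng$ are the partial sums of the Newton series of $g$.
Since the factors of $N_n$ are pairwise coprime, $I_ng$ is a linear function
of $\rho_0(g),\ldots,\rho_{n-1}(g)$.
Thus there are linear maps $L_{ni}\colon E\to E$, independent of $g$,
such that
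\begin{equation}
 c_n(g)=\rho_n(g)+\sum_{i=0}^{n-1}L_{ni}\,\rho_i(g). \label{eq-tri}
\end{equation}
We also note that $c_n(z^l)=0$ for $0\le l<sn$.
\begin{lemma}
 \label{lem-newton}
 $(\mathrm{i})$ There are constants $t_0,C>0$, depending only on $q$ and $A$,
 such that
 \begin{displaymath}
  \log_Q\|c_n(g)\|\le m(g,t)-sn(t-n)+C(n+1)
 \end{displaymath}
 for every entire function $g$, every $n\ge 0$ and every $t\ge n+t_0$. \\
 $(\mathrm{ii})$ If $g\in\G$ and $\rho_n(g)=0$ for all $n\ge 0$, then $g=0$.
\end{lemma}
\begin{proof}
 Choose $a\ge 1$ such that the roots of $A$ lie in $|z|\le a/2$, and put
 $t_0=\log_Q(2a)$.
 For $|w|\ge a$ we have $2^{-s}|w|^s\le|A(w)|\le 2^s|w|^s$.
 If $t\ge n+t_0$ and $|z|\le aQ^n$, Hermite's formula gives
 \begin{equation}
  g(z)-I_ng(z)=\frac{1}{2\pi i}\int_{|w|=Q^t}
  \frac{N_n(z)}{N_n(w)}\,\frac{g(w)}{w-z}\,dw, \label{eq-hermite}
 \end{equation}
 and $|w-z|\ge|w|/2$ on the contour.
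 \par
 For $|z|=aQ^n$ we have $|N_n(z)/N_n(w)|\le(4a)^{sn}Q^{-sn(t-n)}$.
 Therefore $(g-I_ng)(q^nz)$ is bounded by $2(4a)^{sn}Q^{m(g,t)-sn(t-n)}$
 on the disc $|z|\le a$.
 Taking the remainder modulo $A$ is a bounded operation for the supremum
 norm on this disc, and (i) follows.
 \par
 In (ii), we have $I_ng=0$ for all $n$.
 Fix $z$ and take $t=2n$ with $n$ large.
 Then $|N_n(z)|\le Q^{O(n)}$, while $|N_n(w)|\ge Q^{3sn^2/2-O(n)}$ and
 $|g(w)|\le Q^{sn^2+O(n)}$ on the contour.
 Letting $n\to\infty$ in (\ref{eq-hermite}), we get $g(z)=0$.
\end{proof}

\section{Difference equations satisfied by integral functions}
By a \emph{$q$-difference equation} we mean an equation
\begin{equation}
 \sum_{j=0}^{h}P_j(z)f(q^jz)=0,\qquad P_j\in\OO[z],\quad P_0P_h\ne 0.
 \label{eq-qde}
\end{equation}
Its \emph{degree} is $\max_j\deg P_j$.
Any non-trivial $K$-linear relation among the functions $z^kf(q^jz)$ with
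$0\le k\le d$ and $j\in\Z$ gives such an equation of degree at most $d$,
after rescaling $z$ by a power of $q$ and clearing denominators.
This section shows that an integral function of small growth satisfies an
equation (\ref{eq-qde}).
The tool is the following inequality, whose proof is postponed to the end
of the section.
\begin{proposition}
 \label{prop-det}
 Let $g_1,\ldots,g_R\in\G$ be linearly independent over $K$, and let $b$ be
 a positive integer.
 Let $D_0,D_1,\ldots\in E_\OO$ be invertible in $E$, with $D_n=1$ for large
 $n$.
 Suppose that
 \begin{displaymath}
  b^{n+1}D_n\,\rho_n(g_i)\in E_\OO \qquad (n\ge 0,\ 1\le i\le R).
 \end{displaymath}
 Then there are distinct integers $m_1,\ldots,m_R\ge 0$ such that,
 with $n_i=\lfloor m_i/s\rfloor$,
 \begin{equation}
  R!\,\prod_{n\ge 0}|\det D_n|\,
  \prod_{i=1}^{R}b^{n_i+1}\|c_{n_i}(g_i)\|\ge 1. \label{eq-det}
 \end{equation}
\end{proposition}
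We first apply it with all $D_n$ equal to $1$.
\begin{proposition}
 \label{prop-qde}
 Let $f$ be an integral entire function such that
 \begin{equation}
  m(f,t)\le\frac{s}{4}t^2-5(st)^{3/2} \label{eq-growth}
 \end{equation}
 for all large $t$.
 Then $f$ satisfies a $q$-difference equation.
\end{proposition}
\begin{proof}
 Suppose that it does not.
 Let $b$ be as in the definition of integrality, and let $H$ be a large
 integer.
 The $R=H^2$ functions
 \begin{displaymath}
  b^jz^kf(q^jz) \qquad (0\le j,k<H)
 \end{displaymath}
 satisfy the hypotheses of Proposition \ref{prop-det} with $D_n=1$.
 In what follows, the implied constants do not depend on $H$ or $n$.
 Up to an additive constant, (\ref{eq-growth}) holds for all $t\ge 0$.
 If $g$ is one of the above functions, we therefore have
 \begin{displaymath}
  m(g,2n+t_0)\le 2Hn+\frac{s}{4}(2n+t_0+H)^2-5(2sn)^{3/2}+O(H).
 \end{displaymath}
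 By Lemma \ref{lem-newton} (i), for large $H$ and all $n\ge 0$,
 \begin{align*}
  \log_Q\bigl(b^{n+1}\|c_n(g)\|\bigr)
  &\le (s+2)Hn-5(2sn)^{3/2}+O(n+H^2) \\
  &\le 4sHn-5(2sn)^{3/2}+O(H^2).
 \end{align*}
 Let $\bar n$ be the mean of the numbers $n_i$ in (\ref{eq-det}).
 As the $m_i$ are distinct, we have $2s\bar n\ge R-1-2s\ge H^2/4$.
 By convexity, the mean of $(2sn_i)^{3/2}$ is at least
 $(2s\bar n)^{3/2}\ge sH\bar n$.
 The logarithm to base $Q$ of the left-hand side of (\ref{eq-det}) is
 thus at most
 \begin{displaymath}
  R\bigl(-sH\bar n+O(H^2)\bigr)\le R\bigl(-H^3/8+O(H^2)\bigr).
 \end{displaymath}
 This is negative for large $H$, which is a contradiction.
\end{proof}
It remains to establish the inequality (\ref{eq-det}).
\begin{proof}[Proof of Proposition \ref{prop-det}]
 Let $X$ be the matrix with $R$ rows and with columns numbered
 $0,1,2,\ldots$, whose entry in row $i$ and column $sn+e$ $(0\le e<s)$ is
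 the coefficient of $z^e$ in $\rho_n(g_i)$.
 Define $Y$ in the same way from $c_n(g_i)$.
 Since $D_n^{-1}\in E_K$, the entries of $X$ lie in $K$.
 Its rows are linearly independent over $K$ by Lemma \ref{lem-newton} (ii),
 so $X$ has rank $R$.
 \par
 Let $S$ be the set of indices of those columns of $X$ which are not linear
 combinations of the preceding columns.
 Then $S$ has $R$ elements, and the corresponding minor $\Delta$ of $X$ is
 not zero.
 By (\ref{eq-tri}), each column of $Y$ differs from the same column of $X$
 by a combination of earlier columns of $X$, hence by a combination of
 earlier columns with indices in $S$.
 Therefore the minor of $Y$ on $S$ is also $\Delta$.
 Expanding this minor and taking its largest term, we obtain a numbering
 $m_1,\ldots,m_R$ of $S$ for which
 \begin{equation}
  |\Delta|\le R!\prod_{i=1}^{R}\|c_{n_i}(g_i)\|. \label{eq-upper}
 \end{equation}
 \par
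 To bound $\Delta$ from below, write $X=X'Z$.
 Here $X'$ is formed from the elements $b^{n+1}D_n\rho_n(g_i)$ and has
 entries in $\OO$.
 The matrix $Z$ is block diagonal, and its $n$-th block represents
 multiplication by $b^{-n-1}D_n^{-1}$.
 Let $e_n$ be the number of $i$ with $n_i=n$.
 By the Cauchy--Binet formula, $\Delta$ is an $\OO$-linear combination of
 products
 \begin{displaymath}
  \prod_{n}b^{-(n+1)e_n}\,\delta_n,
 \end{displaymath}
 where $\delta_n$ is a minor of size $e_n$ of the matrix of $D_n^{-1}$
 (an empty minor being $1$).
 By Jacobi's formula for the minors of an inverse matrix,
 $\delta_n\det D_n$ is, up to sign, a minor of the matrix of $D_n$.
 It therefore lies in $\OO$.
 Hence
 \begin{displaymath}
  \Delta\prod_{n\ge 0}\det D_n\prod_{i=1}^{R}b^{n_i+1}
 \end{displaymath}
 is a non-zero element of $\OO$.
 Together with (\ref{eq-upper}), this gives (\ref{eq-det}).
\end{proof}

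\section{The growth of integral functions which are $K$-valued}
We now turn to the solutions of (\ref{eq-qde}).
The degree of the equation controls both their growth and the denominators
of their remainders at negative indices.
The first fact is known (see \cite{R,BIY}); we include a short proof.
\begin{lemma}
 \label{lem-growth}
 If a transcendental entire function $f$ satisfies a $q$-difference equation
 of degree $d$, then $d\ge 1$ and $m(f,t)\le dt^2/2+O(t)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
 Write $f=\sum_\nu a_\nu z^\nu$, and write the equation as
 $\sum_{k=0}^{d}z^kT_k(\sigma)f=0$ with polynomials $T_k$.
 Let $k_0$ be the largest index for which $\deg T_k$ is maximal.
 We take the coefficient of $z^{\nu+k_0}$ and divide by $T_{k_0}(q^\nu)$.
 For large $\nu$ this gives, with a constant $C_1$,
 \begin{displaymath}
  |a_\nu|\le C_1\sum_{i=1}^{d}|a_{\nu+i}|
  +C_1Q^{-\nu}\sum_{i=1}^{d}|a_{\nu-i}|.
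 \end{displaymath}
 Let $\mu(r)=\max_\nu|a_\nu|r^\nu$, and let $\nu(r)$ be the largest index
 at which the maximum is attained.
 Since $f$ is transcendental, $\nu(r)\to\infty$.
 Taking $\nu=\nu(r)$ for large $r$, we obtain
 \begin{displaymath}
  1\le C_1d\,r^{-1}+C_1d\,Q^{-\nu(r)}r^d.
 \end{displaymath}
 Hence $d\ge 1$ and $\nu(Q^t)\le dt+O(1)$.
 The piecewise linear function $\log_Q\mu(Q^t)$ has slope $\nu(Q^t)$,
 so it is at most $dt^2/2+O(t)$.
 The lemma follows from $M(f,r)\le 2\mu(2r)$.
\end{proof}
\begin{lemma}
 \label{lem-denom}
 Let $f$ be an integral and $K$-valued entire function which satisfies a
 $q$-difference equation of degree $d$.
 There is a positive integer $b$ with the following property.
 For every $J\ge 1$, there are $D_0,D_1,\ldots\in E_\OO$, invertible in $E$
 and equal to $1$ for $n\ge J$, such that
 \begin{gather*}
  b^{n+1}D_n\,\rho_{n-j}(f)\in E_\OO \qquad (n\ge 0,\ 0\le j\le J), \\
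  \sum_{n\ge 0}\log_Q|\det D_n|\le\frac{sd}{6}J^3+O(J^2).
 \end{gather*}
\end{lemma}
\begin{proof}
 For $i\ge 1$, replace $z$ by $q^{-i}z$ in (\ref{eq-qde}) and multiply by
 $q^{di}$.
 With $B_i=q^{di}P_0(q^{-i}z)$ we get
 \begin{equation}
  B_i\,\rho_{-i}(f)=-\sum_{j=1}^{h}q^{di}P_j(q^{-i}z)\,\rho_{j-i}(f),
  \label{eq-back}
 \end{equation}
 and all the coefficients in this relation lie in $\OO[z]$.
 The roots of $A$ are not zero, so there is $i_0\ge 0$ such that $B_i$ is
 prime to $A$ for all $i>i_0$.
 Choose $b$ such that $b^{n+1}\rho_n(f)\in E_\OO$ for $n\ge 0$ and
 $b\rho_n(f)\in E_\OO$ for $-i_0\le n\le h$.
 This is possible because $f$ is integral and $K$-valued.
 By induction on $i$, (\ref{eq-back}) yields
 \begin{displaymath}
  b\,B_{i_0+1}\cdots B_i\,\rho_{-i}(f)\in E_\OO \qquad (i>i_0).
 \end{displaymath}
 The first assertion therefore holds with $D_n=\prod_{i_0<i\le J-n}B_i$.
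 The coefficients of $B_i$ are $O(Q^{di})$, so
 $\log_Q|\det B_i|\le sdi+O(1)$.
 Summing over $i$ and $n$ gives the second assertion.
\end{proof}
With these two lemmas, we can apply Proposition \ref{prop-det} a second time.
\begin{proposition}
 \label{prop-poly}
 Let $f\in\G$ be integral and $K$-valued.
 If $f$ satisfies a $q$-difference equation, then $f$ is a polynomial.
\end{proposition}
\begin{proof}
 Suppose that $f$ is transcendental, and let $d$ be the least degree of a
 $q$-difference equation satisfied by $f$.
 Let $b$ be as in Lemma \ref{lem-denom}, and put
 \begin{displaymath}
  c=\min\Bigl\{\frac{s}{4},\frac{d}{2}\Bigr\},\qquad
  \kappa=\frac{s^2}{4c}-s=\max\Bigl\{0,\frac{s^2}{2d}-s\Bigr\}.
 \end{displaymath}
 By Lemma \ref{lem-growth}, we have $d\ge 1$ and $m(f,t)\le ct^2+O(t+1)$
 for $t\ge 0$.
 \par
 For $0\le k<d$ and $j\ge 1$, let $g_{k,j}(z)=z^kf(q^{-j}z)$, so that
 $m(g_{k,j},t)=kt+m(f,t-j)$.
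 We apply Lemma \ref{lem-newton} (i) with $t=j+t_0+sn/(2c)$, which is at
 least $n+t_0$.
 This gives
 \begin{displaymath}
  \log_Q\bigl(b^{n+1}\|c_n(g_{k,j})\|\bigr)\le -snj-\kappa n^2+O(n+j).
 \end{displaymath}
 Consequently there is an integer $j_0\ge 0$, independent of $n$, $k$ and
 $j$, such that
 \begin{equation}
  \log_Q\bigl(b^{n+1}\|c_n(g_{k,j})\|\bigr)\le -sn(j-j_0)-\kappa n^2+O(j).
  \label{eq-rowg}
 \end{equation}
 For a monomial $z^l$ we take $t=n+t_0$.
 Since $c_n(z^l)=0$ unless $n\le l/s$, we obtain
 \begin{equation}
  \log_Q\bigl(b^{n+1}\|c_n(z^l)\|\bigr)\le l^2/s+O(l+1). \label{eq-rowz}
 \end{equation}
 \par
 Let $p$ be a large integer, and consider the functions
 \begin{equation}
  z^l\quad(0\le l<sp),\qquad g_{k,j}\quad(0\le k<d,\ j_0<j\le 2p).
  \label{eq-family}
 \end{equation}
 They are linearly independent over $K$.
 Indeed, a relation would give a non-zero operator
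 $L=\sum_{k<d}z^kT_k(\sigma)$, with Laurent polynomials $T_k$, such that
 $Lf$ is a polynomial of degree less than $sp$.
 Put $U(x)=\prod_{0\le l<sp}(x-q^l)$.
 Then the non-zero operator
 \begin{displaymath}
  U(\sigma)L=\sum_{k<d}z^kU(q^k\sigma)T_k(\sigma)
 \end{displaymath}
 annihilates $f$, contrary to the choice of $d$.
 \par
 We have $\rho_n(z^l)=q^{nl}z^l$ and
 $\rho_n(g_{k,j})=q^{nk}z^k\rho_{n-j}(f)$.
 Hence Proposition \ref{prop-det} applies to the family (\ref{eq-family}),
 with the elements $D_n$ given by Lemma \ref{lem-denom} for $J=2p$.
 We estimate the logarithm to base $Q$ of the left-hand side of
 (\ref{eq-det}).
 The factors $R!$ and $|\det D_n|$ contribute at most
 $\frac{4}{3}sdp^3+O(p^2)$.
 By (\ref{eq-rowz}), the monomials contribute at most
 $\frac{1}{3}s^2p^3+O(p^2)$.
 \par
 No factor in (\ref{eq-det}) vanishes.
 So the integers $m_i$ attached to the $sp$ monomials are less than $sp$,
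 and they exhaust $0,1,\ldots,sp-1$.
 The integers $m_{k,j}$ attached to the functions $g_{k,j}$ are therefore
 distinct and at least $sp$.
 For $n=\lfloor m_{k,j}/s\rfloor$ we have $n\ge p$ and $sn>m_{k,j}-s$.
 By (\ref{eq-rowg}), these functions contribute at most
 \begin{displaymath}
  -\sum_{k,j}m_{k,j}(j-j_0)-2d\kappa p^3+O(p^2).
 \end{displaymath}
 The weight $w=j-j_0$ takes each value from $1$ to $W=2p-j_0$ exactly
 $d$ times.
 The sum is smallest when the largest weights are paired with the smallest
 integers $m_{k,j}$.
 Thus
 \begin{displaymath}
  \sum_{k,j}m_{k,j}(j-j_0)\ge d\sum_{w=1}^{W}w\bigl(sp+d(W-w)\bigr)
  =\Bigl(2sd+\frac{4}{3}d^2\Bigr)p^3+O(p^2).
 \end{displaymath}
 Adding the three contributions, dividing by $p^3$ and letting $p\to\infty$,
 we deduce from (\ref{eq-det}) that
 \begin{displaymath}
  0\le\frac{1}{3}(s^2-2sd)-2d\kappa-\frac{4}{3}d^2.
 \end{displaymath}
 But $2d\kappa=\max\{0,s^2-2sd\}$, so the right-hand side is at most
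 $-\frac{4}{3}d^2$.
 This contradiction proves the proposition.
\end{proof}
To see that the constant $s/4$ cannot be raised, we use the usual
term-by-term construction of a Newton series.
We add negative nodes slowly, so that the sum is $K$-valued.
\begin{proposition}
 \label{prop-ex}
 There are uncountably many transcendental $K$-valued entire functions $f$
 such that $\rho_n(f)\in q^{sn}E_\OO$ for all $n\ge 0$ and
 \begin{displaymath}
  m(f,t)\le\frac{s}{4}t^2+st^{3/2}+O(t) \qquad (t\to\infty).
 \end{displaymath}
\end{proposition}
\begin{proof}
 For $n\ge 0$, put $\beta=\beta(n)=\lfloor\sqrt n\rfloor$ and
 \begin{displaymath}
  u_n(z)=v_n(q^{-n}z)\prod_{i=-\beta}^{n-1}A(q^{-i}z),
 \end{displaymath}
 where $v_n\in K[z]$ has degree less than $s$.
 Then $\rho_i(u_n)=0$ for $-\beta\le i<n$, and
 \begin{displaymath}
  \rho_n(u_n)=v_n\prod_{i=1}^{n+\beta}A(q^iz).
 \end{displaymath}
 The product is invertible in $E_K$.
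 Hence we can choose $v_0,v_1,\ldots$ successively so that
 \begin{displaymath}
  \rho_n(u_0+\cdots+u_n)\in q^{sn}E_\OO,\qquad \|\rho_n(u_n)\|=O(Q^{sn}),
 \end{displaymath}
 with two different choices at each step.
 As $i\to\infty$, the element $q^{-si}A(q^iz)$ tends to the invertible
 element $z^s$ of $E$.
 So $\|A(q^iz)^{-1}\|=O(Q^{-si})$, and
 \begin{displaymath}
  \log_Q\|v_n\|\le-\frac{s}{2}(n+\beta)^2+O(n+1).
 \end{displaymath}
 On $|z|=Q^t$ we have $\log_Q|A(q^{-i}z)|\le s\max\{t-i,0\}+O(1)$.
 For $t\ge 1$ it follows that
 \begin{displaymath}
  m(u_n,t)\le
  \begin{cases}
   s(n+\beta)(t-n)+O(t) & \text{if } n\le t,\\
   -\frac{s}{2}\,n(n-t)+O(n) & \text{if } n>t.
  \end{cases}
 \end{displaymath}
 Therefore $f=\sum_nu_n$ converges locally uniformly and has the stated
 growth.
 For each $i\in\Z$, only finitely many terms contribute to $\rho_i(f)$.
 Hence $f$ is $K$-valued, and
 $\rho_n(f)=\rho_n(u_0+\cdots+u_n)\in q^{sn}E_\OO$ for $n\ge 0$.
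 Different choices give different functions.
 A $K$-valued polynomial has coefficients in $K$, so only countably many
 of these functions are polynomials.
\end{proof}
Combining the above propositions, we arrive at the main theorem.
\begin{theorem}
 \label{th-main}
 $(\mathrm{i})$ An integral and $K$-valued entire function $f$ with
 \begin{displaymath}
  m(f,t)\le\frac{s}{4}t^2-5(st)^{3/2}
 \end{displaymath}
 for all large $t$ is a polynomial. \\
 $(\mathrm{ii})$ There are uncountably many transcendental entire functions
 which are integral and $K$-valued and satisfy
 $m(f,t)\le st^2/4+O(t^{3/2})$. \\
 $(\mathrm{iii})$ The transcendental integral entire functions with the
 growth in $(\mathrm{i})$ form an at most countable set.
 Each of them satisfies an equation $(\ref{eq-qde})$.
 In every such equation, $P_0(q^{-i}\alpha)=0$ for some $i\ge 1$ and some
 root $\alpha$ of $A$.
\end{theorem}
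\begin{proof}
 Part (i) follows from Propositions \ref{prop-qde} and \ref{prop-poly},
 and part (ii) from Proposition \ref{prop-ex}.
 Let $f$ be as in (iii).
 It satisfies an equation (\ref{eq-qde}) by Proposition \ref{prop-qde}.
 For large $n$, the element $P_h(q^nz)$ is invertible in $E$.
 So the equation and finitely many of the remainders $\rho_n(f)\in E_K$
 determine $\rho_n(f)$ for all $n\ge 0$.
 By Lemma \ref{lem-newton} (ii) they determine $f$, which proves the
 countability.
 If $P_0(q^{-i}z)$ were prime to $A$ for all $i\ge 1$, then (\ref{eq-back})
 would show that $f$ is $K$-valued, contrary to (i).
\end{proof}
The statements in the introduction are the case $K=\Q$, $A=(z-1)^s$.
The functions of Proposition \ref{prop-ex} satisfy (\ref{eq-int}) and
(\ref{eq-rat}), and they have $\lambda(f)=s/4$ by part (i).

\section{An irrationality theorem for $q$-difference equations}
\label{sec-appl}
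At a non-singular point of a $q$-difference equation, finitely many initial
conditions make a solution $K$-valued.
Proposition \ref{prop-poly} then becomes an irrationality statement.
It requires no arithmetic assumption on the Taylor coefficients of the
solution.
\begin{proposition}
 \label{prop-irr}
 Let $f$ be a transcendental entire function with
 \begin{displaymath}
  f(q^hz)=\sum_{j=0}^{h-1}P_j(z)f(q^jz),
 \end{displaymath}
 where $P_j\in K[z]$, and let $s$ be a positive integer such that
 $2\deg P_j\le s(h-j)$ for all $j$.
 Let $\alpha\in K\setminus\{0\}$ satisfy $P_0(q^{-n}\alpha)\ne 0$ for all
 $n\ge 1$.
 Then at least one of the numbers
 \begin{displaymath}
  f^{(i)}(q^j\alpha) \qquad (0\le i<s,\ 0\le j<h)
 \end{displaymath}
 does not belong to $K$.
\end{proposition}
\begin{proof}
 Replacing $f(z)$ by $f(\alpha z)$, we may assume that $\alpha=1$.
 Take $A=(z-1)^s$ and suppose that all these numbers lie in $K$.
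 Let $b$ be a common denominator of the coefficients of the $P_j$ and of
 $\rho_0(f),\ldots,\rho_{h-1}(f)$.
 By induction, the equation gives $b^{n+1}\rho_n(f)\in E_\OO$ for all
 $n\ge 0$, so $f$ is integral.
 The elements $P_0(q^{-n}z)$ with $n\ge 1$ are invertible in $E_K$, so the
 equation also shows that $f$ is $K$-valued.
 Finally, for $t\ge 0$ we have
 \begin{displaymath}
  m(f,t+h)\le\max_{0\le j<h}\Bigl\{m(f,t+j)+\frac{s}{2}(h-j)t\Bigr\}+O(1).
 \end{displaymath}
 Induction on $\lfloor t\rfloor$ gives $m(f,t)\le st^2/4+O(t+1)$, that is,
 $f\in\G$.
 This contradicts Proposition \ref{prop-poly}.
\end{proof}
For example, let $P(z)=\prod_{l=1}^{d}(1-a_lz)\in K[z]$ have degree
$d\ge 1$, and suppose that $a_l\ne q^n$ for all $l$ and all $n\ge 1$.
The function
\begin{displaymath}
 f(z)=\prod_{n\ge 1}\frac{P(q^{-n}z)}{P(q^{-n})}
\end{displaymath}
satisfies $f(qz)=P(z)f(z)$ and $f(1)=1$.
Near $w=0$ we have
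\begin{displaymath}
 \log f(1+w)=-\sum_{k\ge 1}\frac{\xi_k}{k}w^k,\qquad
 \xi_k=\sum_{n\ge 1}\sum_{l=1}^{d}\Bigl(\frac{a_l}{q^n-a_l}\Bigr)^k.
\end{displaymath}
Proposition \ref{prop-irr} with $s=2d$ shows that at least one of
$\xi_1,\ldots,\xi_{2d-1}$ is not in $K$.
For $d=1$ and $K=\Q$, this recovers Borwein's theorem on the irrationality
of $\sum_{n\ge 1}1/(q^n-a)$ \cite{Bo}; see also \cite{BV}.

\end{document}
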